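\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{clm}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\kk{\Bbbk}
\newcommand\calA{\mathcal A}
\newcommand\calB{\mathcal B}
\newcommand\calD{\mathcal D}
\newcommand\calG{\mathcal G}
\newcommand\calH{\mathcal H}
\newcommand\calT{\mathcal T}
\newcommand\Cdg{\mathcal C_{\mathrm{dg}}}
\newcommand\Hp{\mathcal H_{\mathrm p}}
\newcommand\bfL{\mathbf L}
\newcommand\ox{\otimes}
\newcommand\Lox{\otimes^{\mathbf L}}
\newcommand\Gr{{\textstyle\int}}
\newcommand\To{\Rightarrow}
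\newcommand\blank{{-}}
\newcommand\wZ{\widetilde Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\per}{per}

\begin{document}

\title[Standard derived equivalences of diagrams]{Characterizing and gluing standard derived equivalences of diagrams of dg categories: short proofs without flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ and $X'$ be colax functors from a small category to the $2$-category of small dg categories over a commutative ring. Asashiba and Pan characterized the existence of a standard derived equivalence from $X'$ to $X$ by means of tilting colax functors, and deduced that it makes the Grothendieck constructions of $X'$ and $X$ derived equivalent. We give short proofs of both theorems and remove the flatness assumptions from both. For the first, we observe that the tensor product over a tilting dg subcategory preserves quasi-isomorphisms, so that no bimodule has to be resolved. For the second, which we prove independently of the first, we glue the given bimodule directly.
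\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over an arbitrary commutative ring $\kk$, and $I$ always denotes a small category. Two small differential graded (dg) categories are called \emph{derived equivalent} when there is a triangle equivalence between their derived categories. The basic way to find such an equivalence, due to Rickard \cite{Ri} for rings and to Keller \cite{Ke94} for dg categories, is to find compact generators and to compute the morphisms between them.

Many categories are assembled from smaller ones. The pieces and the functors between them are recorded by a colax functor $X$ defined on $I$, and the assembled category is its Grothendieck construction $\Gr X$. Orbit categories, path categories and incidence categories all arise in this way. It is natural to ask when derived equivalences between the pieces can be assembled too. For linear categories, Asashiba developed a Morita theory of colax functors in \cite{As-a} and gave the following answer.

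\begin{thm}[\cite{As-b}]
Let $X$ and $X'$ be colax functors from $I$ to small $\kk$-linear categories, and suppose that all morphism modules of the $X(i)$ are $\kk$-flat. If some tilting colax functor for $X$ is equivalent to $X'$, then there is a derived equivalence between $\Gr X'$ and $\Gr X$.
\end{thm}

Asashiba and Pan \cite{AP} extended this theory to colax functors from $I$ to small dg categories, which we call \emph{diagrams}. The purpose of this paper is to give short proofs of their two main theorems, in the following stronger forms. The terminology is recalled in Section~2.

\begin{thm}[Theorem \ref{thm:char} in the text]\label{first}
For diagrams $X$ and $X'$ the following are equivalent.
\begin{enumerate}
\item Some $X'$-$X$-bimodule $Z$ induces an equivalence $\blank\Lox_{X'}Z\colon\calD(X')\to\calD(X)$ of colax functors.
\item Some $1$-morphism $F\colon\Cdg(X')\to\Cdg(X)$ induces an equivalence $\bfL F\colon\calD(X')\to\calD(X)$ of colax functors.
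\item For some tilting colax functor $T$ for $X$, there is a quasi-equivalence $X'$-$T$-bimodule.
\item For some tilting colax functor $T$ for $X$, there are $1$-morphisms
\[
\Cdg(X')\xrightarrow{\ G\ }\Cdg(T)\xrightarrow{\ F\ }\Cdg(X)
\]
such that $\bfL G$ and $\bfL F$ are equivalences of colax functors.
\end{enumerate}
\end{thm}

When these conditions hold, $X'$ is said to be \emph{standardly derived equivalent} to $X$.

\begin{thm}[Theorem \ref{thm:glue} in the text]\label{second}
If $X'$ is standardly derived equivalent to $X$, then $\Gr X'$ and $\Gr X$ are derived equivalent. More precisely, for $Z$ as in {\rm(1)}, an equivalence is given by the derived tensor product with a bimodule whose value at $x\in X(i)$ and $v\in X'(j)$ is
\[
\bigoplus_{a\in I(i,j)}(Z_jv)(X(a)x).
\]
\end{thm}

In \cite[Theorem 1.3]{AP} the implication $(4)\To(1)$ is obtained for $\kk$-flat $X$ and $X'$, and \cite[Theorem 1.4]{AP} is the first sentence of Theorem \ref{second} for $\kk$-flat $X$. We know of no proofs other than those given there. The first rests on a theory of lifts for colax functors, on bimodule resolutions to which the structure morphisms have to be lifted, and on associators for derived tensor products. The second passes from $\Gr X'$ to $\Gr X$ through two intermediate dg categories. It uses the first theorem, the theory of $I$-coverings, and the $2$-adjunction between the Grothendieck construction and the diagonal.

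We replace these tools by three observations.
\begin{itemize}
\item An $X'$-$X$-bimodule is just a $1$-morphism $X'\to\Cdg(X)$, and whether it induces an equivalence can be tested by resolving its values one at a time. These resolutions need not be compatible with one another.
\item The tensor product over a tilting dg subcategory preserves quasi-isomorphisms (Lemma \ref{lem:exact}). Hence the bimodule required in $(4)\To(1)$ is an ordinary composite of $1$-morphisms. This is why flatness can be dropped.
\item The Grothendieck construction can be applied to the $1$-morphism $X'\to\Cdg(X)$ itself. This produces the glued bimodule at once, and its Morita property is checked summand by summand.
\end{itemize}

Several ingredients come from earlier work. For a single dg category, the test for an equivalence, the restriction of a dg functor to representable modules, and the Hom bimodule of Proposition \ref{prp:T} are due to Keller \cite[6.1, 6.4, 7.3]{Ke94}, and \cite[Section 9]{AP} uses all three for diagrams. The formula in Theorem \ref{second} appears in \cite[Section 10]{AP} for quasi-equivalence bimodules. For groups, the idea of inducing an equivariant two-sided tilting complex goes back to Marcus \cite{Ma}; see also \cite{VZ}. The Claim in Section~5 is a dg form of Asashiba's result that the passage to perfect complexes preserves precoverings \cite{As-b}. Lemma \ref{lem:exact} is modelled on the classical fact that a generator is finitely generated projective over its endomorphism ring. We prove what we need of all these results. Apart from the constructions occurring in the statements, we quote only the foundational facts (F1)--(F4) below.

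Section 2 contains the definitions and these facts, and Section 3 the test for a bimodule to induce an equivalence. Theorem \ref{first} is proved in Section 4 and Theorem \ref{second} in Section 5; the two proofs are independent of each other. Section 6 treats some special cases.

\section{Preliminaries}

In this section we fix the notation and recall the notions used in \cite{AP}. Smallness refers to a fixed universe. Dg natural transformations are closed and of degree $0$.

\subsection{Dg modules}

For a small dg category $\calA$, let $\Cdg(\calA)$ be the dg category of right dg $\calA$-modules, with morphism complexes $\Hom_\calA(L,N)$. Let $\calH(\calA)$ and $\calD(\calA)$ be the homotopy category and the derived category. Put $x^\wedge:=\calA(\blank,x)$ and $\per\calA:=\thick_{\calD(\calA)}\{x^\wedge\mid x\in\calA\}$, where $\thick$ denotes the thick closure. A \emph{resolution} of a module $N$ is a quasi-isomorphism $q\colon P\to N$ with $P$ homotopically projective. We use the following standard facts; see \cite{Ke94,Ke06}.

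\begin{enumerate}
\item[(F1)] Each module $N$ has a resolution, unique up to isomorphism over $N$ in $\calH(\calA)$. The homotopically projective modules form a thick subcategory $\Hp(\calA)$ of $\calH(\calA)$, and $\Hp(\calA)\to\calD(\calA)$ is a triangle equivalence. For $P\in\Hp(\calA)$ we have $H^n\Hom_\calA(P,N)\cong\calD(\calA)(P,N[n])$.
\item[(F2)] The only localizing subcategory of $\calD(\calA)$ containing all $x^\wedge$ is $\calD(\calA)$. The compact objects of $\calD(\calA)$ are exactly those of $\per\calA$.
\item[(F3)] A covariant or contravariant dg functor between dg categories of modules induces a triangle functor between the homotopy categories, and a dg natural transformation induces a morphism of triangle functors.
\end{enumerate}
By (F1), every set $S$ of homotopically projective modules satisfies
\begin{equation}\label{eq:thick}
\thick_{\calH(\calA)}S=\{P\in\Hp(\calA)\mid P\in\thick_{\calD(\calA)}S\}.
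\end{equation}

The derived functor of a dg functor $F\colon\Cdg(\calB)\to\Cdg(\calA)$ is given by $\bfL F(N):=F(P)$ for a resolution $q\colon P\to N$. The maps $F(q)\colon\bfL F(N)\to F(N)$ form a morphism of triangle functors $\calH(\calB)\to\calD(\calA)$.

We regard a $\calB$-$\calA$-bimodule as a dg functor $Z\colon\calB\to\Cdg(\calA)$. The dg functor $\blank\ox_\calB Z$ sends $u^\wedge$ to $Zu$, and its derived functor $\blank\Lox_\calB Z$ preserves coproducts.

\begin{dfn}\label{dfn:tilt}
A $\calB$-$\calA$-bimodule $Z$ is called \emph{tilting} if
\begin{enumerate}
\item[(i)] $\thick_{\calD(\calA)}\{Zu\mid u\in\calB\}=\per\calA$; and
\item[(ii)] $Z$ induces bijections $H^n\calB(u,v)\to\calD(\calA)(Zu,Zv[n])$ for all $u,v\in\calB$ and $n\in\mathbb Z$.
\end{enumerate}
By (F1), condition (ii) says that for all $u,v$ the chain map
\begin{equation}\label{eq:test}
\calB(u,v)\longrightarrow\Hom_\calA(P,Zv),\qquad g\longmapsto Z(g)\circ q,
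\end{equation}
is a quasi-isomorphism for one, equivalently every, resolution $q\colon P\to Zu$.

A \emph{tilting dg subcategory} for $\calA$ is a small full dg subcategory $\calT\subseteq\Cdg(\calA)$ of homotopically projective modules with $\thick_{\calD(\calA)}\calT=\per\calA$. Its inclusion is a tilting $\calT$-$\calA$-bimodule.
\end{dfn}

The next lemma is Keller's \cite[Lemma 6.1]{Ke94}. We include the usual argument.

\begin{lem}\label{lem:Keller}
If $Z$ is tilting, then $\blank\Lox_\calB Z\colon\calD(\calB)\to\calD(\calA)$ is an equivalence.
\end{lem}

\begin{proof}
Call this functor $K$, and consider the maps $\calD(\calB)(L,N[n])\to\calD(\calA)(KL,KN[n])$ for $n\in\mathbb Z$. Since $u^\wedge$ and $Zu$ are compact, the $N$ for which they are bijective for all representable $L$ form a localizing subcategory. It is $\calD(\calB)$ by (ii) and (F2). The $L$ for which they are bijective for all $N$ also form a localizing subcategory, so $K$ is fully faithful by (F2). The essential image of $K$ is then localizing, and it contains all $x^\wedge$ by (i).
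\end{proof}

\subsection{Colax functors}

A \emph{colax functor} $V$ from $I$ to a $2$-category consists of objects $V(i)$, $1$-morphisms $V(a)\colon V(i)\to V(j)$ for $a\colon i\to j$, and $2$-morphisms $\eta_i\colon V(1_i)\To1$ and $\theta_{b,a}\colon V(ba)\To V(b)V(a)$, such that
\begin{equation}\label{eq:colax}
\begin{gathered}
V(a)\eta_i\circ\theta_{a,1_i}=1_{V(a)}=\eta_jV(a)\circ\theta_{1_j,a},\\
V(c)\theta_{b,a}\circ\theta_{c,ba}=\theta_{c,b}V(a)\circ\theta_{cb,a}.
\end{gathered}
\end{equation}
We use the letters $\eta$ and $\theta$ for every colax functor. For their components at an object $x$ we write simply $\eta_x$ and $\theta_x$.

A \emph{$1$-morphism} $F\colon V\to V'$ consists of $1$-morphisms $F_i\colon V(i)\to V'(i)$ and $2$-morphisms $F_a\colon V'(a)F_i\To F_jV(a)$, such that for $i\xrightarrow{a}j\xrightarrow{b}l$
\begin{equation}\label{eq:1mor}
\begin{gathered}
F_i\eta_i\circ F_{1_i}=\eta_iF_i,\\
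F_l\theta_{b,a}\circ F_{ba}=F_bV(a)\circ V'(b)F_a\circ\theta_{b,a}F_i.
\end{gathered}
\end{equation}
The component of $F_a$ at $x$ is written $F_{a,x}$. Composites are given by $(GF)_i=G_iF_i$ and $(GF)_a=G_jF_a\circ G_aF_i$. Colax functors form a $2$-category, and we need only the following formal description of its equivalences \cite{As-a}.
\begin{enumerate}
\item[(F4)] A $1$-morphism $F$ is an equivalence if and only if all $F_i$ are equivalences and all $F_a$ are invertible.
\end{enumerate}

\subsection{The derived colax functors and bimodules}

Let $X$ be a diagram. For $a\colon i\to j$ let
\[
a_!=X(a)_!:=\blank\ox_{X(i)}X(j)(\blank,X(a)?)\colon\Cdg(X(i))\longrightarrow\Cdg(X(j))
\]
be the left adjoint of the restriction along $X(a)$. As restriction preserves acyclic modules, $a_!$ preserves homotopically projective modules. The module $a_!N$ is generated by the elements $n\ox1\in(a_!N)(X(a)x)$ with $n\in N(x)$. The functors $a_!$ form a colax functor $\Cdg(X)$, with structure morphisms
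\begin{equation}\label{eq:structure}
\eta_N(n\ox1)=n\cdot\eta_x,\qquad
\theta_N(n\ox1)=((n\ox1)\ox1)\cdot\theta_x.
\end{equation}
Restricting to the categories $\Hp(X(i))\simeq\calD(X(i))$ gives a colax functor $\calD(X)$ with values in triangulated categories, for which $\calD(X)(a)=\bfL a_!$.

For a $1$-morphism $F\colon\Cdg(X')\to\Cdg(X)$, the derived $1$-morphism $\bfL F\colon\calD(X')\to\calD(X)$ consists of the functors $\bfL F_i$ and of morphisms of triangle functors $(\bfL F)_a\colon\bfL a_!\,\bfL F_i\To\bfL F_j\,\bfL a_!$. The value of $(\bfL F)_a$ at a homotopically projective module $P$ is
\begin{equation}\label{eq:LF}
a_!P'\xrightarrow{\ a_!q'\ }a_!F_iP\xrightarrow{\ F_{a,P}\ }F_ja_!P,
\end{equation}
where $q'\colon P'\to F_iP$ is a resolution.

An \emph{$X'$-$X$-bimodule} $Z$ consists of bimodules $Z_i\colon X'(i)\to\Cdg(X(i))$ and bimodule morphisms $Z_a\colon a_!Z_i\To Z_jX'(a)$, such that the functors $\blank\ox_{X'(i)}Z_i$ and the maps
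\[
a_!(N\ox Z_i)\cong N\ox a_!Z_i\xrightarrow{\ 1\ox Z_a\ }N\ox Z_jX'(a)\cong(a_!N)\ox Z_j
\]
form a $1$-morphism $\blank\ox_{X'}Z\colon\Cdg(X')\to\Cdg(X)$. The axioms \eqref{eq:1mor} for $\blank\ox_{X'}Z$ compare dg natural transformations between tensor functors, so they hold if and only if they hold on representable modules. By \eqref{eq:structure}, they reduce there to the axioms \eqref{eq:1mor} for the family $(Z_i,Z_a)$. Therefore:
\begin{center}
\emph{an $X'$-$X$-bimodule is the same thing as a $1$-morphism $Z\colon X'\to\Cdg(X)$.}
\end{center}
For instance, the Yoneda embeddings and the isomorphisms $a_!(x^\wedge)\cong(X(a)x)^\wedge$ form a bimodule $Y_X\colon X\to\Cdg(X)$, and $(\blank\ox_{X'}Z)\,Y_{X'}\cong Z$.

A \emph{tilting colax functor} for $X$ is a diagram $T$ with a $1$-morphism $M\colon T\to\Cdg(X)$ such that each $M_i$ is the inclusion of a tilting dg subcategory for $X(i)$ and each $M_a$ is invertible. An $X'$-$T$-bimodule $E$ is a \emph{quasi-equivalence bimodule} if $\blank\Lox_{X'}E$ is an equivalence that restricts, for each $i$, to an equivalence between the full subcategories of $\calD(X'(i))$ and $\calD(T(i))$ formed by the objects isomorphic to representable modules.

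\section{Tilting bimodules}

In this section we show how to recognize the bimodules that induce equivalences of derived colax functors.

\begin{dfn}
Let $Z$ be an $X'$-$X$-bimodule. For $a\colon i\to j$, $u\in X'(i)$ and a resolution $q\colon P\to Z_iu$, put
\[
q^a:=Z_{a,u}\circ a_!q\colon\ a_!P\longrightarrow Z_jX'(a)u.
\]
We call $Z$ \emph{tilting} if
\begin{enumerate}
\item[(T1)] every $Z_i$ is tilting; and
\item[(T2)] every $q^a$ is a quasi-isomorphism, and so is again a resolution.
\end{enumerate}
By (F1), it suffices to check (T2) for one resolution of each $Z_iu$.
\end{dfn}

\begin{exm}\label{exm:basic}
The bimodule $Y_X$ is tilting, and so is the inclusion $M\colon T\to\Cdg(X)$ of a tilting colax functor. In both cases the identity maps serve as resolutions.
\end{exm}

\begin{prp}\label{prp:suff}
If $Z$ is a tilting $X'$-$X$-bimodule, then $\blank\Lox_{X'}Z$ is an equivalence.
\end{prp}

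\begin{proof}
Put $F:=\blank\ox_{X'}Z$. Each $\bfL F_i$ is an equivalence by (T1) and Lemma \ref{lem:Keller}. The source and the target of $(\bfL F)_a$ preserve coproducts, so the objects at which it is invertible form a localizing subcategory. Its value \eqref{eq:LF} at $u^\wedge$ is $q^a$ for a resolution $q$ of $Z_iu$. Hence $(\bfL F)_a$ is invertible by (T2) and (F2), and (F4) applies.
\end{proof}

\begin{prp}\label{prp:comp}
Let $Z\colon X''\to\Cdg(X')$ be a tilting bimodule, and let $F\colon\Cdg(X')\to\Cdg(X)$ be a $1$-morphism such that $\bfL F$ is an equivalence. Then $FZ$ is tilting in each of the following cases:
\begin{enumerate}
\item[(a)] all modules $Z_iu$ are homotopically projective;
\item[(b)] all functors $F_i$ preserve quasi-isomorphisms.
\end{enumerate}
\end{prp}

\begin{proof}
In both cases $F_i(q)$ is a quasi-isomorphism for every resolution $q\colon P\to Z_iu$; in case (a) this is because $q$ is a homotopy equivalence. So the natural morphism $\bfL F_i(N)\to F_i(N)$ is invertible at all $N=Z_iu$. The equivalence $\bfL F_i$ is fully faithful and, by (F2), identifies $\per X'(i)$ with $\per X(i)$. Thus conditions (i) and (ii) of Definition \ref{dfn:tilt} pass from $Z_i$ to $F_iZ_i$, which proves (T1).

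Take resolutions $q\colon P\to Z_iu$ and $q'\colon P'\to F_iP$. Then $r:=F_i(q)\circ q'$ is a resolution of $F_iZ_iu$, and the naturality of $F_a$ gives
\[
r^a=F_j(Z_{a,u})\circ F_{a,Z_iu}\circ a_!F_i(q)\circ a_!q'
=F_j(q^a)\circ(F_{a,P}\circ a_!q').
\]
Here $F_j(q^a)$ is a quasi-isomorphism because $q^a$ is a resolution of $Z_jX''(a)u$. The other factor is \eqref{eq:LF}, which is a quasi-isomorphism by (F4). This proves (T2).
\end{proof}

\begin{cor}\label{cor:criterion}
An $X'$-$X$-bimodule $Z$ is tilting if and only if $\blank\Lox_{X'}Z$ is an equivalence.
\end{cor}

\begin{proof}
One direction is Proposition \ref{prp:suff}. For the other, apply Proposition \ref{prp:comp}(a) to $Z\cong(\blank\ox_{X'}Z)\,Y_{X'}$.
\end{proof}

\section{Characterizations of standard derived equivalences}

In this section we prove Theorem \ref{first}. We begin with the lemma that takes the place of flatness over $\kk$.

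\begin{lem}\label{lem:exact}
Let $\calT$ be a tilting dg subcategory for $\calA$, with inclusion $M\colon\calT\to\Cdg(\calA)$. Then $\blank\ox_\calT M$ preserves quasi-isomorphisms.
\end{lem}

\begin{proof}
Passing to cones, we must show that $N\ox_\calT M$ is acyclic for every acyclic $\calT$-module $N$. Consider the contravariant dg functor
\[
\Psi(L):=N\ox_\calT\Hom_\calA(L,M?)
\]
from $\Cdg(\calA)$ to complexes of $\kk$-modules. By (F3), the modules $L$ with $\Psi(L)$ acyclic form a thick subcategory of $\calH(\calA)$. It contains each $t\in\calT$, because $\Psi(t)=N\ox_\calT\calT(t,?)\cong N(t)$. By \eqref{eq:thick} it therefore contains each $x^\wedge$. Finally, $\Psi(x^\wedge)\cong(N\ox_\calT M)(x)$ by the Yoneda lemma.
\end{proof}

\begin{prp}\label{prp:T}
Let $Z$ be a tilting $X'$-$X$-bimodule. Then there are a tilting colax functor $T$ for $X$ and a quasi-equivalence $X'$-$T$-bimodule $E$.
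\end{prp}

\begin{proof}
\emph{Construction of $T$.} Choose a resolution $P_u\to Z_iu$ for each $i$ and each $u\in X'(i)$. Let $T(j)$ be the full dg subcategory of $\Cdg(X(j))$ on the modules $(a_n)_!\cdots(a_1)_!P_u$, where $n\ge0$ and $a_1,\dots,a_n$ is a composable sequence leading from $i$ to $j$. These modules form a small set. By (T2) and induction on $n$:
\begin{itemize}
\item[$(*)$] each object of $T(j)$ resolves some $Z_jv$, and each $Z_jv$ is resolved by some object of $T(j)$.
\end{itemize}
Hence $T(j)$ is a tilting dg subcategory by (T1). These subcategories are full and closed under the functors $a_!$, so $\Cdg(X)$ restricts to a tilting colax functor $T$, with all $M_a$ identities.

\emph{Construction of $E$.} Define dg functors
\[
R_i\colon\Cdg(X(i))\to\Cdg(T(i)),\qquad R_iN:=\Hom_{X(i)}(\blank,N)|_{T(i)}.
\]
They preserve quasi-isomorphisms by (F1), and $R_it=t^\wedge$ for $t\in T(i)$. The map $f\mapsto a_!f$ from $R_iN$ to the restriction of $R_ja_!N$ along $T(a)$ is dg natural in $N$. Let
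\[
R_{a,N}\colon T(a)_!R_iN\to R_ja_!N,\qquad f\ox1\mapsto a_!f,
\]
be its adjoint. By \eqref{eq:structure}, the axioms \eqref{eq:1mor} for $R$, evaluated on a generator $f\ox1$ with $f\in\Hom_{X(i)}(t,N)$, read
\[
\eta_N\circ(1_i)_!f=f\circ\eta_t,\qquad
\theta_N\circ(ba)_!f=b_!a_!f\circ\theta_t.
\]
These hold by the naturality of $\eta$ and $\theta$. So $R\colon\Cdg(X)\to\Cdg(T)$ is a $1$-morphism, and $E:=RZ$ is an $X'$-$T$-bimodule.

\emph{$E$ is a quasi-equivalence bimodule.} If $q\colon t\to Z_iu$ is a resolution with $t\in T(i)$, then $R_iq\colon t^\wedge\to E_iu$ is a resolution. By $(*)$, the modules $E_iu$ are thus, up to isomorphism in $\calD(T(i))$, exactly the representable modules. In particular $E_i$ satisfies condition (i) of Definition \ref{dfn:tilt}. Under the Yoneda isomorphism
\[
\Hom_{T(i)}(t^\wedge,E_iv)\cong\Hom_{X(i)}(t,Z_iv),
\]
the map \eqref{eq:test} for $E_i$ and $R_iq$ becomes the map \eqref{eq:test} for $Z_i$ and $q$. Hence $E$ satisfies (T1). The map $(R_iq)^a$ sends the generator $1_t\ox1$ of $T(a)_!(t^\wedge)\cong(a_!t)^\wedge$ to $Z_{a,u}\circ a_!q=q^a$. It is therefore the quasi-isomorphism $R_j(q^a)$, and $E$ satisfies (T2).

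By Proposition \ref{prp:suff}, $\blank\Lox_{X'}E$ is an equivalence. Since it sends $u^\wedge$ to $E_iu$, it restricts as required.
\end{proof}

\begin{thm}\label{thm:char}
For any diagrams $X$ and $X'$, each of the conditions {\rm(1)--(4)} of Theorem \ref{first} is equivalent to
\begin{enumerate}
\item[(0)] There is a tilting $X'$-$X$-bimodule.
\end{enumerate}
\end{thm}

\begin{proof}
$(0)\To(1)$. This is Proposition \ref{prp:suff}.

$(1)\To(2)$. Take $F:=\blank\ox_{X'}Z$.

$(2)\To(0)$. The bimodule $FY_{X'}$ is tilting by Example \ref{exm:basic} and Proposition \ref{prp:comp}(a).

$(0)\To(3)$. This is Proposition \ref{prp:T}.

For the last two implications, let $M\colon T\to\Cdg(X)$ be the inclusion of the given tilting colax functor, and put $K:=\blank\ox_TM$. By Example \ref{exm:basic} and Proposition \ref{prp:suff}, $\bfL K$ is an equivalence.

$(3)\To(4)$. Take $F:=K$ and $G:=\blank\ox_{X'}E$, where $E$ is the given quasi-equivalence bimodule.

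$(4)\To(0)$. The bimodule $GY_{X'}$ is tilting by Proposition \ref{prp:comp}(a). Each $K_i$ preserves quasi-isomorphisms by Lemma \ref{lem:exact}. Hence the composite
\[
X'\xrightarrow{\ Y_{X'}\ }\Cdg(X')\xrightarrow{\ G\ }\Cdg(T)\xrightarrow{\ K\ }\Cdg(X)
\]
is tilting by Proposition \ref{prp:comp}(b).
\end{proof}

\begin{rmk}
The $1$-morphism $F$ of condition (4) was not used in the last step. What was used, in Lemma \ref{lem:exact}, is that $T(i)$ generates the whole of $\per X(i)$. A compact generator of a proper localizing subcategory need not be homotopically flat over its endomorphism dg algebra; compare the warning in \cite[Section 3]{PSY}.
\end{rmk}

\section{Derived equivalences of Grothendieck constructions}

In this section we prove Theorem \ref{second}. We first recall the Grothendieck construction \cite{Ta,As-b,AP}.

Let $V$ be a colax functor from $I$ to dg categories with small morphism complexes. The dg category $\Gr V$ has an object ${}_ix$ for each $i$ and each $x\in V(i)$, and
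\[
(\Gr V)({}_ix,{}_jy):=\bigoplus_{a\in I(i,j)}V(j)(V(a)x,y).
\]
The composite of $f\colon V(a)x\to y$ and $g\colon V(b)y\to z$ is $g\star f:=g\circ V(b)f\circ\theta_x$, placed in the summand $ba$. The identity of ${}_ix$ is $\eta_x$, placed in the summand $1_i$. By \eqref{eq:1mor}, a $1$-morphism $F\colon V\to V'$ gives a dg functor
\[
\Gr F\colon\Gr V\to\Gr V',\qquad
{}_ix\mapsto{}_i(F_ix),\qquad
(g\colon V(a)x\to y)\mapsto F_j(g)\circ F_{a,x}.
\]
Let $\iota_i\colon V(i)\to\Gr V$ be the dg functor that sends $x$ to ${}_ix$, and $f\colon x\to y$ to $f\circ\eta_x$ in the summand $1_i$. For $g$ in the summand $a\colon i\to j$, the unit axioms in \eqref{eq:colax} and the naturality of $\eta$ give the following equalities in the same summand:
\begin{equation}\label{eq:iota}
g\star\iota_i(f)=g\circ V(a)f,\qquad \iota_j(h)\star g=h\circ g.
\end{equation}

Now let $X$ be a diagram, and put $\calG:=\Gr\Cdg(X)$, so that
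\[
\calG({}_iL,{}_jN)=\bigoplus_{a\in I(i,j)}\Hom_{X(j)}(a_!L,N).
\]
The dg functor $J:=\Gr Y_X\colon\Gr X\to\calG$ is fully faithful, because the Yoneda embeddings are fully faithful and the $(Y_X)_a$ are invertible. Define dg functors
\[
\Phi\colon\calG\to\Cdg(\Gr X),\quad \Phi U:=\calG(J\blank,U),
\qquad\text{and}\qquad \Phi_i:=\Phi\iota_i.
\]
By the Yoneda lemma and \eqref{eq:iota}, we have
\begin{equation}\label{eq:Phi}
\Phi_i(x^\wedge)\cong({}_ix)^\wedge,\qquad
(\Phi_jN)({}_ix)\cong\bigoplus_{a\in I(i,j)}N(X(a)x),
\end{equation}
the latter naturally in $N$. In particular, every $\Phi_j$ preserves quasi-isomorphisms.

\begin{thm}\label{thm:glue}
Let $Z$ be an $X'$-$X$-bimodule such that $\blank\Lox_{X'}Z$ is an equivalence. Then the $\Gr X'$-$\Gr X$-bimodule
\[
\wZ\colon\ \Gr X'\xrightarrow{\ \int Z\ }\calG\xrightarrow{\ \Phi\ }\Cdg(\Gr X)
\]
has the values $\wZ({}_jv)({}_ix)\cong\bigoplus_{a\in I(i,j)}(Z_jv)(X(a)x)$, and it induces a triangle equivalence $\calD(\Gr X')\to\calD(\Gr X)$.
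\end{thm}

\begin{proof}
Since $\wZ({}_jv)=\Phi_j(Z_jv)$, the values are given by \eqref{eq:Phi}. By Corollary \ref{cor:criterion}, $Z$ is tilting, and by Lemma \ref{lem:Keller} it suffices to show that $\wZ$ is tilting.

\begin{clm}
Let $P\in\per X(i)$ be homotopically projective. Then $\Phi_iP$ is homotopically projective and lies in $\per\Gr X$, and for every $U\in\calG$ the map
\[
\Phi\colon\calG({}_iP,U)\longrightarrow\Hom_{\int X}(\Phi_iP,\Phi U)
\]
is a quasi-isomorphism.
\end{clm}

Indeed, the displayed map is dg natural in $P\in\Cdg(X(i))$. So by (F3) the modules $P$ satisfying the conclusion form a thick subcategory of $\calH(X(i))$. For $P=x^\wedge$, the module $\Phi_iP$ is represented by ${}_ix$, and the displayed map is the inverse of the Yoneda isomorphism $\Hom_{\int X}(({}_ix)^\wedge,\Phi U)\to(\Phi U)({}_ix)$. The claim now follows from \eqref{eq:thick}.

Let $q\colon P\to Z_iu$ be a resolution. Then $P\in\per X(i)$ by (T1). By the Claim, $\Phi_i(q)\colon\Phi_iP\to\wZ({}_iu)$ is a resolution, and $\wZ({}_iu)\in\per\Gr X$. Moreover, $\Phi_i$ induces a triangle functor $\calD(X(i))\to\calD(\Gr X)$. Since $x^\wedge$ lies in the thick closure of the $Z_iu$, its image $({}_ix)^\wedge$ lies in the thick closure of the $\wZ({}_iu)$. This proves condition (i) of Definition \ref{dfn:tilt}.

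For condition (ii), let $g\in X'(j)(X'(a)u,v)$. By \eqref{eq:iota},
\[
\wZ(g)\circ\Phi_i(q)
=\Phi\bigl((\Gr Z)(g)\star\iota_i(q)\bigr)
=\Phi\bigl(Z_j(g)\circ Z_{a,u}\circ a_!q\bigr)
=\Phi\bigl(Z_j(g)\circ q^a\bigr).
\]
So the map \eqref{eq:test} for $\wZ$ and $\Phi_i(q)$ is the composite
\[
\bigoplus_{a}X'(j)(X'(a)u,v)\longrightarrow
\bigoplus_{a}\Hom_{X(j)}(a_!P,Z_jv)\xrightarrow{\ \Phi\ }
\Hom_{\int X}(\Phi_iP,\wZ({}_jv)),
\]
where $a$ runs through $I(i,j)$ and the first arrow is the direct sum of the maps $g\mapsto Z_j(g)\circ q^a$. By (T2), each $q^a$ is a resolution. Thus each of these maps is an instance of \eqref{eq:test} for $Z_j$, and is a quasi-isomorphism by (T1). The second arrow is a quasi-isomorphism by the Claim.
\end{proof}

\section{Examples}

In this section we apply the results above to the special cases considered in \cite[Section 10]{AP}, now over any commutative ring.

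\begin{exm}[Quasi-equivalence $1$-morphisms]
Let $F\colon X'\to X$ be a $1$-morphism of diagrams such that all $F_i$ are quasi-equivalences and all $(F_{a,u})^\wedge$ are quasi-isomorphisms. Taking identity maps as resolutions, we see that $Y_XF$ is tilting. Hence $\Gr X'$ and $\Gr X$ are derived equivalent. By Example \ref{exm:basic}, the same conclusion holds whenever $X'$ is joined to a tilting colax functor for $X$ by a zigzag of such $1$-morphisms.
\end{exm}

\begin{exm}[Group actions]
Let a group $G$ act by automorphisms on dg algebras $A$ and $B$. Let $Z$ be a tilting $B$-$A$-bimodule on which $G$ acts by chain maps, with $g(\beta z\alpha)=g(\beta)g(z)g(\alpha)$ for $\beta\in B$, $z\in Z$ and $\alpha\in A$. The maps $Z_g\colon g_!Z\to Z$, $z\ox1\mapsto g(z)$, make $Z$ a bimodule over the two diagrams of shape $G$. They are invertible and $g_!$ preserves quasi-isomorphisms, so (T2) holds. Therefore $\wZ=\bigoplus_{g\in G}Z$ induces a derived equivalence between the skew group dg algebras $B*G$ and $A*G$.
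\end{exm}

\begin{exm}[Diagonal functors]
A tilting $B$-$A$-bimodule is also a tilting bimodule over the constant diagrams with values $B$ and $A$, since here each $a_!$ is canonically isomorphic to the identity. Taking for $I$ the free category on a quiver, a poset or a monoid, we obtain derived equivalences between the corresponding dg path categories, incidence dg categories and monoid dg algebras over $B$ and over $A$.
\end{exm}

\end{document}
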